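# Short proofs for fixed-support Wasserstein barycenters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Ho, Chen, Cuturi and Jordan proved that their algorithm FastIBP finds an $\varepsilon$-approximate fixed-support barycenter in $\widetilde O(mn^{7/3}\varepsilon^{-4/3})$ operations. We give a short, self-contained proof for the same algorithm and parameters. The proof compares the algorithm with one of its own later iterates, so it needs neither an optimal dual solution nor a duality theorem. We also give an independent one-page proof that a three-line iteration achieves the stronger bound $O(mn^2\varepsilon^{-1}\log n)$ for costs in $[0,1]$. Finally, we prove their two theorems on total unimodularity in a few lines each.

## 1. Results and prior work

Let $m,n\ge2$. We are given probability vectors $u^1,\dots,u^m\in\mathbb R^n$, weights $\omega_k>0$ with sum $1$, and cost matrices $C_k\in\mathbb R_+^{n\times n}$ with largest entry $K$. Measures of weight zero play no role and are omitted. Write $r(X)=X\mathbf 1$ and $c(X)=X^\top\mathbf 1$. The barycenter problem is

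$$
\mathrm{OPT}=\min_{X_k\ge0}\ \mathrm{cost}(X):=\sum_k\omega_k\langle C_k,X_k\rangle
\quad\text{s.t.}\quad r(X_k)=u^k,\quad c(X_{k+1})=c(X_k). \tag{LP}
$$

An *$\varepsilon$-approximate barycenter* is the common column marginal of a feasible point of cost at most $\mathrm{OPT}+\varepsilon$. We assume $0<\varepsilon\le K$, since otherwise every feasible point will do. As in [1], evaluating an elementary function counts as one operation.

**Theorem 1** ([1, Theorem 4.8]). *FastIBP, followed by rounding, returns an $\varepsilon$-approximate barycenter in*
$$O\Big(mn^{7/3}\big(K\sqrt{\log n}/\varepsilon\big)^{4/3}\Big)$$
*operations.*

**Theorem 2.** *The deterministic iteration (7) below, followed by rounding, returns an $\varepsilon$-approximate barycenter after $\lceil(40\log n+7)K/\varepsilon\rceil$ steps of $O(mn^2)$ operations each.*

Since $\log n\le n$ and $\varepsilon\le K$, this running time is within the bound of Theorem 1. A reader who wants only the complexity bound needs just Sections 2 and 4.

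**Theorem 3** ([1, Theorems 3.4 and 3.5]). *For $m,n\ge3$, the constraint matrix of (LP) is not totally unimodular, so (LP) as written is not a minimum-cost flow problem. For $n=2$, the matrix is totally unimodular.*

### Prior work

For $K=1$, Kroshnin et al. [2] proved the bound $\widetilde O(mn^2/\varepsilon^2)$ for iterative Bregman projections. Accelerated methods give $\widetilde O(mn^{5/2}/\varepsilon)$ [2, 3, 4]. I know of no proof of Theorem 1 other than the one in [1].

Dvinskikh and Tiapkin [5] later obtained $\widetilde O(mn^2/\varepsilon)$. Following Sherman [6] and Jambulapati, Sidford and Tian [7], they use area convexity, dual extrapolation and an inner solver for the proximal steps. For box-simplex games, Jambulapati and Tian [8] reduced the inner solver to a constant number of steps, using relative smoothness and an auxiliary sequence of iterates.

### What is new

The contribution is in the proofs. For Theorem 1, the changes are as follows.

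| In [1] | Here |
|---|---|
| A bounded dual optimum is built from optimality conditions by averaging $m$ shifted optima. | No optimum is needed. We use a later iterate. |
| Smoothness comes from an auxiliary transport problem and Nesterov's smoothing theorem. | It comes from one variance bound, inequality (1). |
| Block optimality and the descent estimate are imported from [3] and [2]. | Both follow from (1). |
| Accuracy goes through the regularized optimum and strong duality. | We take the logarithm of the output matrices. |

As in [1], we combine a $T^{-2}$ estimate with a descent estimate, an idea also found in [9]. The momentum computation is the standard one for Nesterov's method. The oscillation bounds are standard for Sinkhorn-type steps [1, 10].

For Theorem 2, I do not claim the rate as new. The weights and the quadratic correction in (7) come from Sherman's regularizer [6, 7], and the extrapolation is in the style of Chambolle and Pock (see [4]). To my knowledge, the iteration and its direct analysis are new. They use no extragradient step, inner solver or area convexity theorem.

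For Theorem 3, we use the same $7\times7$ submatrix as [1], reordered so that its determinant can be read off.

The only outside theorem used in this paper is the Ghouila-Houri criterion, and only for the case $n=2$ of Theorem 3.

## 2. Rounding

This is the procedure of Altschuler, Weed and Rigollet [11], also used in [1, 2].

**Lemma 4.** *Let $X\ge0$ have total mass $1$, and let $u,q$ be probability vectors. In $O(n^2)$ operations one can find $\widehat X\ge0$ with marginals $u,q$ such that, for every $C$ with entries in $[0,K]$,*
$$\langle C,\widehat X\rangle\le\langle C,X\rangle+\tfrac K2\big(\|r(X)-u\|_1+\|c(X)-q\|_1\big).$$

*Proof.* Scale each row whose sum exceeds $u_i$ down to $u_i$. Then do the same for the columns and $q$. The mass $s$ removed is at most $\frac12\|r(X)-u\|_1+\frac12\|c(X)-q\|_1$. The row and column deficits $a,b\ge0$ each sum to $s$. If $s>0$, add $ab^\top/s$, which costs at most $Ks$. ∎

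## 3. Proof of Theorem 1

### The algorithm

The parameters of [1, Algorithm 2] are
$$\eta=\frac{\varepsilon}{4\log n},\qquad\delta=\frac{\varepsilon}{8K},\qquad\tilde u^k=\Big(1-\frac\delta2\Big)u^k+\frac{\delta}{2n}\mathbf 1 .$$

Let $V$ be the space of tuples $x=(\lambda_k,\tau_k)_{k\le m}$ with $\lambda_k,\tau_k\in\mathbb R^n$ and $\sum_k\omega_k\tau_k=0$. Give it the Euclidean norm $\|x\|^2=\sum_k\omega_k(\|\lambda_k\|_2^2+\|\tau_k\|_2^2)$. Define
$$B_k(x)_{ij}=e^{\lambda_{ki}+\tau_{kj}-(C_k)_{ij}/\eta},\qquad
\varphi(x)=\sum_k\omega_k\big(\log\|B_k(x)\|_1-\lambda_k\cdot\tilde u^k\big),$$
where $\|B_k\|_1$ is the sum of the entries. With $P_k=B_k/\|B_k\|_1$, the gradient in $V$ is
$$\nabla\varphi=\Big(r(P_k)-\tilde u^k,\ \ c(P_k)-\sum_l\omega_lc(P_l)\Big)_k .$$

The two scaling maps $V\to V$ update all $k$ simultaneously:
$$\mathsf{Row}:\ \lambda_k\leftarrow\lambda_k+\log\tilde u^k-\log r(B_k),\qquad
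\mathsf{Col}:\ \tau_k\leftarrow\tau_k+\sum_l\omega_l\log c(B_l)-\log c(B_k).$$

Put $a_{-1}=0$ and $a_t=\frac12+\sqrt{a_{t-1}^2+\frac14}$, so that $a_t^2-a_t=a_{t-1}^2$ and $a_{t-1}\ge t/2$. The momentum parameter of [1] is $\theta_t=1/a_t\in(0,1]$. Starting from $x_0=z_0=0$, FastIBP [1, Algorithm 1] is

$$
\begin{aligned}
&y_t=(1-\theta_t)x_t+\theta_tz_t,\quad g_t=\nabla\varphi(y_t),\quad z_{t+1}=z_t-g_t/(4\theta_t), &&\text{(Steps 1–2)}\\
&w_t=\text{whichever of }x_t\text{ and }y_t-g_t/4\text{ has smaller }\varphi, &&\text{(Steps 3–4)}\\
&p_t=\mathsf{Row}(\mathsf{Col}(w_t)),\quad x_{t+1}=\mathsf{Col}(p_t). &&\text{(Steps 5–7)}
\end{aligned}
$$

The matrix $B_k(p_t)$ has row sums $\tilde u^k$, so it equals $P_k(p_t)$. At time $t$, write
$$c_k=c(B_k(p_t)),\qquad q=\sum_k\omega_kc_k,\qquad E_t=\sum_k\omega_k\|c_k-q\|_1 .$$
The algorithm stops at the first $t$ with $E_t\le\delta$. It rounds each $B_k(p_t)$ to the marginals $(u^k,q)$ and returns $q$. For the analysis, we let the recursion continue forever.

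### Step 1: Descent

Let $h=(\alpha_k,\beta_k)_k\in V$. The second derivative of $s\mapsto\log\|B_k(x+sh)\|_1$ is the variance of $\alpha_{ki}+\beta_{kj}$ when $(i,j)$ has law $P_k(x+sh)$. Taylor's formula therefore gives
$$0\le\varphi(x+h)-\varphi(x)-\langle\nabla\varphi(x),h\rangle\le\frac12\sum_k\omega_k\big(\|\alpha_k\|_\infty+\|\beta_k\|_\infty\big)^2\le\|h\|^2. \tag{1}$$

After $\mathsf{Row}$, the $\lambda$-part of the gradient vanishes. After $\mathsf{Col}$, all the $c(B_k)$ coincide, so the $\tau$-part vanishes. By the left inequality in (1), each map minimizes $\varphi$ over the variables it changes. Hence $\varphi(x_{t+1})\le\varphi(p_t)\le\varphi(w_t)\le\varphi(x_t)$.

Now apply (1) at $p_t$ with
$$\alpha_k=0,\qquad\beta_k=-\frac{E_t}{4}\Big(\sigma_k-\sum_l\omega_l\sigma_l\Big),\qquad\sigma_k=\operatorname{sign}(c_k-q).$$
We have $\|\beta_k\|_\infty\le E_t/2$. Since $\sum_k\omega_k(c_k-q)=0$, we also have $\langle\nabla\varphi(p_t),h\rangle=-E_t^2/4$. As $x_{t+1}$ is optimal in $\tau$,
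$$\varphi(x_{t+1})\le\varphi(p_t+h)\le\varphi(p_t)-E_t^2/8\le\varphi(x_t)-E_t^2/8. \tag{2}$$

### Step 2: Momentum

Let $v$ be any point of $V$. The upper bound in (1) gives
$$\varphi(x_{t+1})\le\varphi(y_t-g_t/4)\le\varphi(y_t)-\|g_t\|^2/8.$$
The lower bound in (1), applied from $y_t$ to $x_t$ and to $v$, gives
$$\varphi(y_t)\le(1-\theta_t)\varphi(x_t)+\theta_t\varphi(v)+\theta_t\langle g_t,z_t-v\rangle.$$
The definition of $z_{t+1}$ gives
$$\theta_t\langle g_t,z_t-v\rangle-\|g_t\|^2/8=2\theta_t^2\big(\|z_t-v\|^2-\|z_{t+1}-v\|^2\big).$$
Combine the three lines and multiply by $a_t^2$:
$$a_t^2\big(\varphi(x_{t+1})-\varphi(v)\big)+2\|z_{t+1}-v\|^2\le a_{t-1}^2\big(\varphi(x_t)-\varphi(v)\big)+2\|z_t-v\|^2 .$$
At $t=0$ the right side is $2\|v\|^2$. Therefore
$$\varphi(x_T)-\varphi(v)\le8\|v\|^2/T^2\qquad\text{for all }v\in V,\ T\ge1. \tag{3}$$

### Step 3: Comparison with a later iterate

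Write $\operatorname{osc}f=\max f-\min f$ and $\mu=\min_{k,i}\tilde u^k_i$. For every $\lambda_k$, the vector
$$f_k=\Big(\log\sum_ie^{\lambda_{ki}-(C_k)_{ij}/\eta}\Big)_j$$
has oscillation at most $K/\eta$. On $V$, the map $\mathsf{Col}$ sets $\tau_k=\sum_l\omega_lf_l-f_k$. In the same way, $\mathsf{Row}$ sets $\lambda_k$ to $\log\tilde u^k$ minus a vector of oscillation at most $K/\eta$. So every $p_t$ satisfies
$$\operatorname{osc}\tau_k\le2K/\eta,\qquad\operatorname{osc}\lambda_k\le K/\eta+\log(1/\mu). \tag{4}$$
Let $R^2$ be the sum of the squares of these two bounds.

Fix $T\ge1$. **Take $v$ to be $p_{2T}$ with the mean subtracted from each $\lambda_k$ and each $\tau_k$.** Adding a constant to $\lambda_k$ does not change $\varphi$, and the means of the $\tau_k$ have weighted sum zero. Thus $v\in V$ and $\varphi(v)=\varphi(p_{2T})\le\varphi(x_{2T})$. By (4), $\|v\|^2\le nR^2$. Now (2) and (3) give
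$$\sum_{t=T}^{2T-1}E_t^2\le8\big(\varphi(x_T)-\varphi(x_{2T})\big)\le8\big(\varphi(x_T)-\varphi(v)\big)\le\frac{64nR^2}{T^2}.$$
Choosing $T=\lceil4(nR^2/\delta^2)^{1/3}\rceil$ shows that the algorithm stops at some
$$t\le1+8\,(nR^2/\delta^2)^{1/3}. \tag{5}$$
So far the argument holds for all $\eta,\delta>0$ and all positive probability vectors $\tilde u^k$. Thus (5) also proves [1, Theorem 4.7], with smaller constants.

For the stated parameters, $K/\eta=(\log n)/(2\delta)$ and $\mu\ge\delta/(2n)$, so $R=O(\delta^{-1}\log n)$. There are therefore $O(n^{1/3}(\log n)^{2/3}\delta^{-4/3})$ iterations. Each iteration, and the final rounding, takes $O(mn^2)$ operations. This is the claimed running time.

### Step 4: Accuracy

Let $p_t=(\lambda_k,\tau_k)_k$ be the final iterate, and put $X_k=B_k(p_t)$. Take an optimal solution of (LP), with barycenter $q^*$, and round its plans to plans $Y_k$ with marginals $(\tilde u^k,q^*)$. Since $\|\tilde u^k-u^k\|_1\le\delta$, Lemma 4 gives $\mathrm{cost}(Y)\le\mathrm{OPT}+K\delta/2$.

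By definition, $(C_k)_{ij}=\eta\big(\lambda_{ki}+\tau_{kj}-\log(X_k)_{ij}\big)$. Since $X_k$ and $Y_k$ have the same row sums,
$$\langle C_k,X_k-Y_k\rangle=\eta\,\tau_k\cdot(c_k-q^*)+\eta\langle\log X_k,\,Y_k-X_k\rangle .$$
The last term is at most $2\eta\log n=\varepsilon/2$, because $\log X_k\le0$ and $X_k$ has entropy at most $\log n^2$.

Sum with weights $\omega_k$. Since $\sum_k\omega_k\tau_k=0$, we may replace $q^*$ by $q$. The entries of $c_k-q$ sum to zero, so (4) gives
$$\eta\,\tau_k\cdot(c_k-q)\le\tfrac\eta2\operatorname{osc}(\tau_k)\,\|c_k-q\|_1\le K\|c_k-q\|_1 .$$
Hence $\mathrm{cost}(X)\le\mathrm{cost}(Y)+K\delta+\varepsilon/2$. Rounding each $X_k$ to $(u^k,q)$ adds at most $K\delta$ to the weighted cost. The result is feasible, and its cost is at most
$$\mathrm{OPT}+\tfrac12\varepsilon+\tfrac52K\delta=\mathrm{OPT}+\tfrac{13}{16}\varepsilon. \qquad ∎$$

## 4. Proof of Theorem 2

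This section is independent of Section 3 and has its own notation. Rescale so that $K=1$. Operations on vectors are entrywise, except for the scalar product "$\cdot$".

### The algorithm

Consider nonnegative vectors $x=(\omega_1X_1,\dots,\omega_mX_m,q)$, where $r(X_k)=u^k$ and $q$ is a probability vector. Such a vector consists of *blocks* of length $n$, namely the matrix rows and $q$. Each block has a prescribed mass, and the total mass is $2$. We omit blocks of mass zero.

Define a vector $b$ and matrices $A,D$ by
$$b\cdot x=\mathrm{cost}(X),\qquad(Ax)_{kj}=\omega_k\big(c(X_k)_j-q_j\big),\qquad D=|A|\ \text{(entrywise)}.$$
The entries of $b$ lie in $[0,1]$, and every column of $D$ sums to $1$. An optimal solution of (LP) gives a vector $x^*$ with $Ax^*=0$ and $b\cdot x^*=\mathrm{OPT}$. By Lemma 4, rounding each $X_k$ to $(u^k,q)$ gives a feasible point of cost at most
$$b\cdot x+\|(Ax)_+\|_1. \tag{6}$$

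Let $x_0$ be uniform on each block, and put $s_0=y_{-1}=0$. For $t\ge0$, set
$$
\begin{aligned}
y_t&=\operatorname{clip}_{[0,1]}\frac{s_t+Ax_t}{Dx_t},& e_t&=\tfrac12\big(y_t^2-y_{t-1}^2\big),\\
\ell_t&=b+A^\top y_t+D^\top e_t,& x_{t+1}&\propto x_t\exp(-\ell_t/20),\\
s_{t+1}&=s_t+Ax_{t+1}.
\end{aligned}\tag{7}
$$
Here $\propto$ means that each block is rescaled to its prescribed mass. All entries of $x_t$ and $Dx_t$ are positive. Since $Ax_0=0$, we have $y_0=e_0=0$. Each step takes $O(mn^2)$ operations.

After $T$ steps, round the average $\bar x=\frac1T\sum_{t=1}^Tx_t$. Note that $s_T=TA\bar x$.

### Step 1: The update of $x$

Write $\mathrm{KL}(x',x)=x'\cdot\log(x'/x)$ and $\kappa_t=\mathrm{KL}(x_{t+1},x_t)\ge0$. The vector $\log(x_{t+1}/x_t)+\ell_t/20$ is constant on each block, so it is orthogonal to $x_{t+1}-x^*$. Therefore
$$\ell_t\cdot(x_{t+1}-x^*)=20\big(\mathrm{KL}(x^*,x_t)-\mathrm{KL}(x^*,x_{t+1})-\kappa_t\big).$$
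Sum over $0\le t<T$. We have $\mathrm{KL}(x^*,x_0)\le2\log n$ and $\sum_{t<T}e_t\cdot Dx^*=\frac12y_{T-1}^2\cdot Dx^*\le1$, so
$$T(b\cdot\bar x-\mathrm{OPT})+\sum_{t<T}\big(y_t\cdot Ax_{t+1}+e_t\cdot Dx_{t+1}+20\kappa_t\big)\le40\log n+1. \tag{8}$$

### Step 2: The update of $y$

The definition of clipping implies, coordinate by coordinate, that
$$(s_t+Ax_t)\cdot(y-y_t)\le Dx_t\cdot\big(y_t(y-y_t)\big)\qquad\text{for all }y\in[0,1]^{mn}. \tag{9}$$
Put $\Delta_t=y_t-y_{t-1}$. We claim that for $t\ge1$,
$$s_t\cdot\Delta_t\le e_t\cdot Dx_{t+1}+10(\kappa_{t-1}+\kappa_t). \tag{10}$$

Let $d=x_t-x_{t-1}$ and $d'=x_{t+1}-x_t$. Then
$$s_t=s_{t-1}+Ax_{t-1}+Ad,\qquad y_{t-1}\Delta_t=e_t-\tfrac12\Delta_t^2,\qquad|e_t|\le|\Delta_t|.$$
Applying (9) at time $t-1$ with $y=y_t$, we get
$$
\begin{aligned}
s_t\cdot\Delta_t-e_t\cdot Dx_{t+1}
&\le\Delta_t\cdot Ad-e_t\cdot D(d+d')-\tfrac12\Delta_t^2\cdot Dx_{t-1}\\
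&\le\sum_{a,i}D_{ai}\Big(|\Delta_{t,a}|\,\big(2|d_i|+|d'_i|\big)-\tfrac12\Delta_{t,a}^2\,x_{t-1,i}\Big)\\
&\le\sum_i\frac{(2|d_i|+|d'_i|)^2}{2x_{t-1,i}}
\ \le\ 10\sum_i\frac{d_i^2+(d'_i)^2}{4x_{t-1,i}} .
\end{aligned}
$$
The third inequality maximizes each quadratic in $|\Delta_{t,a}|$ and uses $\sum_aD_{ai}=1$. The fourth is Cauchy–Schwarz.

The entries of every $\ell_t$ lie in $[-\frac32,\frac52]$, so one step multiplies a coordinate of $x$ by at most $e^{1/5}$. Thus $x_t,x_{t+1}\le2x_{t-1}$. For $\alpha,\beta>0$, Taylor's formula gives
$$\alpha\log\frac\alpha\beta-\alpha+\beta\ge\frac{(\alpha-\beta)^2}{2\max(\alpha,\beta)}.$$
Summing over coordinates yields $\kappa_{t-1}\ge\sum_id_i^2/(4x_{t-1,i})$ and $\kappa_t\ge\sum_i(d'_i)^2/(4x_{t-1,i})$. This proves (10).

### Step 3: Adding the two estimates

Summation by parts gives
$$s_T\cdot y_{T-1}=\sum_{t<T}\big(y_t\cdot Ax_{t+1}+s_t\cdot\Delta_t\big).$$
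By (10) and $s_0=e_0=0$, this is at most the sum over $t$ in (8).

Finally, apply (9) at time $T-1$, with $y$ the indicator vector of the positive entries of $s_T$. This gives
$$\|(s_T)_+\|_1-s_T\cdot y_{T-1}\le\|Dx_{T-1}\|_1+\|A(x_T-x_{T-1})\|_1\le2+4 .$$
Hence
$$b\cdot\bar x+\|(A\bar x)_+\|_1\le\mathrm{OPT}+\frac{40\log n+7}{T},$$
and (6) completes the proof. ∎

## 5. Proof of Theorem 3

**The case $m,n\ge3$.** Keep the seven variables
$$(\xi_1,\dots,\xi_7)=\big((X_1)_{11},(X_1)_{12},(X_2)_{12},(X_2)_{13},(X_3)_{13},(X_3)_{11},(X_2)_{21}\big).$$
Keep also the following seven rows of the constraint matrix, taken up to sign.

| Row | Restriction to $\xi$ |
|---|---|
| $r(X_1)_1$ | $\xi_1+\xi_2$ |
| $c(X_1)_2-c(X_2)_2$ | $\xi_2-\xi_3$ |
| $r(X_2)_1$ | $\xi_3+\xi_4$ |
| $c(X_2)_3-c(X_3)_3$ | $\xi_4-\xi_5$ |
| $r(X_3)_1$ | $\xi_5+\xi_6$ |
| $c(X_3)_1-c(X_2)_1$ | $\xi_6-\xi_7$ |
| $c(X_2)_1-c(X_1)_1$ | $\xi_7-\xi_1$ |

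Only the identity and one $7$-cycle contribute to the determinant, which is $1+(-1)^4=2$. So the matrix is not totally unimodular.

The constraint matrix of a minimum-cost flow problem is a node–arc incidence matrix, and all its minors are $0$ or $\pm1$. Indeed, if a square submatrix has a column with at most one nonzero entry, expand along that column and use induction. Otherwise its rows sum to zero.

**The case $n=2$.** By Ghouila-Houri's criterion [12], a matrix is totally unimodular if every set of its columns can be given signs so that the signed sum has entries in $\{0,\pm1\}$. Here a set of columns is a selection of entries from each $2\times2$ matrix $X_k$.

It suffices to sign each selection so that its row sums lie in $\{0,\pm1\}$, its first column sum lies in $\{0,1\}$, and its second column sum lies in $\{0,-1\}$. If both columns contain exactly one selected entry, use $+$ in the first and $-$ in the second. Otherwise, a checkerboard signing has at most one nonzero column sum, so either it or its negative works. ∎

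## References

1. T. Lin, N. Ho, X. Chen, M. Cuturi, M. I. Jordan. *Fixed-support Wasserstein barycenters: computational hardness and fast algorithm.* NeurIPS 2020. arXiv:2002.04783.
2. A. Kroshnin, D. Dvinskikh, P. Dvurechensky, A. Gasnikov, N. Tupitsa, C. A. Uribe. *On the complexity of approximating Wasserstein barycenter.* ICML 2019. arXiv:1901.08686.
3. S. Guminov, P. Dvurechensky, N. Tupitsa, A. Gasnikov. *On a combination of alternating minimization and Nesterov's momentum.* ICML 2021. arXiv:1906.03622.
4. A. Chambolle, J. P. Contreras. *Accelerated Bregman primal-dual methods applied to optimal transport and Wasserstein barycenter problems.* arXiv:2203.00802.
5. D. Dvinskikh, D. Tiapkin. *Improved complexity bounds in Wasserstein barycenter problem.* AISTATS 2021. arXiv:2010.04677.
6. J. Sherman. *Area-convexity, $\ell_\infty$ regularization, and undirected multicommodity flow.* STOC 2017.
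7. A. Jambulapati, A. Sidford, K. Tian. *A direct $\widetilde O(1/\varepsilon)$ iteration parallel algorithm for optimal transport.* NeurIPS 2019.
8. A. Jambulapati, K. Tian. *Revisiting area convexity: faster box-simplex games and spectrahedral generalizations.* arXiv:2303.15627.
9. Yu. Nesterov. *How to make the gradients small.* Optima 88 (2012).
10. P. Dvurechensky, A. Gasnikov, A. Kroshnin. *Computational optimal transport: complexity by accelerated gradient descent is better than by Sinkhorn's algorithm.* ICML 2018. arXiv:1802.04367.
11. J. Altschuler, J. Weed, P. Rigollet. *Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration.* NeurIPS 2017.
12. A. Ghouila-Houri. *Caractérisation des matrices totalement unimodulaires.* C. R. Acad. Sci. Paris 254 (1962), 1192–1194.
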